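# Block-transitive Steiner systems of strength at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the only block-transitive Steiner systems $S(t,k,v)$ with $4\le t<k<v$ are the Witt designs on 11, 12, 23 and 24 points. The cases $t=4$ and $t=5$ were open. We also prove that, for every fixed $\lambda$, the Cameron–Praeger conjecture on block-transitive $6$-$(v,k,\lambda)$ designs has at most finitely many exceptions.

## 1. Introduction

A $t$-$(v,k,\lambda)$ design is a set of $k$-subsets (blocks) of a $v$-set of points such that every $t$ points lie in exactly $\lambda\ge 1$ blocks. It is *non-trivial* if not every $k$-subset is a block. When $\lambda=1$ it is a Steiner system $S(t,k,v)$. A design is *block-transitive* if some group of automorphisms is transitive on its blocks.

**Previous results.** Cameron and Praeger [2] proved that a non-trivial block-transitive $t$-design has $t\le7$, and conjectured that $t\le 5$. For Steiner systems, Huber excluded $t=7$ [8] and most of the case $t=6$ [9]. Wang, Huang and Liu [15] recently completed the case $t=6$.

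For $t=4,5$, Huber [6] classified the Steiner systems with the stronger property of flag-transitivity. For block-transitive groups he proved the following.

> **Huber's theorem [7].** If a group $G$ of affine type is block-transitive on a non-trivial $S(t,k,v)$ with $t\in\{4,5\}$, then $t=4$ and $G\le \mathrm{A\Gamma L}(1,v)$.

This left the one-dimensional affine groups and the almost simple groups. There are further results under the additional hypothesis $k\mid v$; see [5] and its references.

For $\lambda>1$, the Cameron–Praeger conjecture is known for $k\le100$ (Chen–Liu), for almost simple groups with $k\le10^4$ (Tan–Liu–Chen), and for $\lambda=2$ with $k\mid v$ (Wang–Huang–Zhang–Liu). These results are surveyed in [15].

**New results.**

**Theorem A.** *Let $t\in\{4,5\}$ and $t<k<v$. A Steiner system $S(t,k,v)$ is block-transitive if and only if it is one of the Witt designs*
$$S(4,5,11),\qquad S(5,6,12),\qquad S(4,7,23),\qquad S(5,8,24).$$

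Together with [2, 8, 9, 15], this classifies the block-transitive Steiner systems for all $t\ge4$.

**Theorem B.** *There is an absolute constant $C$ such that every non-trivial block-transitive $6$-$(v,k,\lambda)$ design has $v\le C\lambda^{19}$. In particular, there are only finitely many such designs for each $\lambda$.*

The full Cameron–Praeger conjecture is not settled here.

**Method.** We follow the strategy by which Devillers and Praeger [3] classified pairwise transitive 2-designs, which goes back to Kantor [12]. The hypothesis forces the point action into the known list of 2-homogeneous groups. Each such action is then compared with the action on blocks, using the point orbits of a block stabiliser.

In [3] the action on blocks has rank at most 3. Here the block stabiliser may even be trivial, so we add an arithmetic argument in the spirit of Runge's method. Counting involutions gives a divisibility relation, and a congruence then determines the quotient. No computer calculation is needed.

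## 2. Preliminaries

Write $(x)_i=x(x-1)\cdots(x-i+1)$. The four Witt designs are determined by their parameters. They admit $t$-transitive Mathieu groups and so are block-transitive [16].

**In Sections 2–6 we suppose that $G$ is block-transitive on an $S(t,k,v)$, with $t\in\{4,5\}$ and $t<k<v$, whose parameters are not those of a Witt design.** We derive a contradiction.

Let $B$ be a block and $H=G_B$ its stabiliser. We may choose $B$ to contain any prescribed $t$ points. The number of blocks is $b=(v)_t/(k)_t=|G:H|$. Put
$$n=k-t+1\ge2,\qquad L=\frac{v-t+1}{n}.$$
The integer $L$ is the number of blocks through $t-1$ points.

**Lemma 1.** *We have $(n+1)\mid L(L-1)$ and $L\ge n+2$. Consequently*
$$v-t+2=nL+1\ge(n+1)^2,\qquad k<\sqrt v+3,\qquad v\ge15 .$$

*Proof.* This is essentially Cameron's bound [1]. Deriving at $t-2$ points gives an $S(2,n+1,nL+1)$ with $L(nL+1)/(n+1)$ blocks. This proves the divisibility, and Fisher's inequality gives $L\ge n+1$.

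Suppose $L=n+1$. The derived 3-design has $(n^2+n+2)(n^2+n+1)/(n+2)$ blocks, so $(n+2)\mid12$. For $n=2$ and $n=10$, an $S(4,n+3,n^2+n+3)$ would have a non-integral number of blocks. The value $n=4$ gives Witt parameters. Hence $L\ge n+2$.

Finally, $(n,L)=(2,4)$ gives Witt parameters and $(2,5)$ fails the divisibility. So $nL\ge12$. ∎

**Lemma 2.**

(a) *An element of $G$ that maps $t$ points of $B$ into $B$ lies in $H$.*

(b) *If a subgroup $K\le G$ fixes $t$ points of $B$, then $B$ is a union of $K$-orbits of length less than $\sqrt v$.*

(c) *Let $\mathcal X$ be a $G$-set with a $G$-equivariant map ("support") to the $i$-sets of points, where $i\le t$. Then exactly $|\mathcal X|\,(k)_i/(v)_i$ members of $\mathcal X$ have support in $B$.*

(d) *Every prime $\ell>k$ dividing $(v)_t$ divides $|G|$.*

*Proof.* Part (a) holds because $t$ points lie in only one block. Part (b) follows from (a) and $k-t<\sqrt v$. For (c), the number is the same for all blocks, and each support lies in $b(k)_i/(v)_i$ blocks. In (d), $\ell$ divides $b$. ∎

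**Lemma 3.** *Let $\alpha,\gamma\ge2$ be integers. If $M=(n+1)(n+\alpha)(n+\gamma)/(nL+1)$ is an integer, then $M\equiv\alpha\gamma\pmod n$ and $M\le\alpha\gamma$.*

*Proof.* The congruence is clear. By Lemma 1, $M\le(n+\alpha)(n+\gamma)/(n+1)<n+\alpha\gamma$. ∎

By [2, Theorem 2.1], a block-transitive group of a non-trivial $t$-design is $\lfloor t/2\rfloor$-homogeneous on points. So $G$ is 2-homogeneous. By the classification of these groups [4, 11, 12], and since $v\ge15$, either $G$ is affine or it is almost simple with socle $S$ in the following list:

- $A_v$;
- $\mathrm{PSL}(m,q)$, with $v=(q^m-1)/(q-1)$;
- $\mathrm{Sp}(2d,2)$, with $d\ge3$ and $v=2^{d-1}(2^d\pm1)$;
- $\mathrm{PSU}(3,q)$ ($q\ge3$) or $\mathrm{Ree}(q)$ ($q\ge27$), with $v=q^3+1$;
- $\mathrm{Sz}(q)$ ($q\ge8$), with $v=q^2+1$;
- $A_7,\ M_{22},\ M_{23},\ M_{24},\ \mathrm{PSL}(2,8),\ HS,\ Co_3$, with $v=15,22,23,24,28,176,276$ respectively.

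We use the standard descriptions of these actions.

## 3. Affine groups

By Huber's theorem, $t=4$ and $G\le\mathrm{A\Gamma L}(1,q)$, where $v=q=p^f$ with $p$ prime. The group $G$ contains all translations.

**Suppose $q$ is even.** Choose $B$ to contain an affine $\mathbb F_2$-plane. Then $H$ contains the translation by some $a\ne0$. If $x,y\in B$ and $x+y\notin\{0,a\}$, the translation by $x+y$ preserves $\{x,x+a,y,y+a\}\subseteq B$, so it lies in $H$. Thus $B$, and hence every block, is an affine $\mathbb F_2$-subspace. All blocks through three given points then share a fourth point. So $L=1$, a contradiction.

**Suppose $q$ is odd and $|G|$ is even.** Then $G$ is 2-transitive, so $q-1$ divides $|G_0|$. The 2-part of $q-1$ exceeds that of $f$, so $G_0\cap\mathbb F_q^*$ contains $-1$. Hence $G$ contains all $v$ reflections $x\mapsto c-x$. Let $u$ of them lie in $H$.

Count reflections together with two of their transpositions. By Lemma 2(a),
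$$v\binom{(v-1)/2}{2}=b\,u\binom{\lfloor k/2\rfloor}{2}.$$
For even $k$ this gives $u(v-2)=(k-1)(k-3)$, contrary to $v-2\ge(k-2)^2$. For odd $k$ it gives $u(v-2)=k(k-2)$. Then $u=1$ and $nL+1=(n+1)(n+3)$, so $n=2$ and $(k,v)=(5,17)$. This contradicts Lemma 2(d) with $\ell=7$.

**Suppose $|G|$ is odd.** Then $q\equiv3\pmod4$ and $|G|=\binom q2|\Phi|$, where $\Phi=G_{0,1}$ consists of field automorphisms. By Lemma 1,
$$\beta:=\frac{|\Phi|}{|H|}=\frac{b}{\binom q2}=\frac{2L(nL+1)}{(n+1)(n+2)(n+3)}\ge\frac{2(n+1)}{n+3}>1 .$$
Let $F$ be a subfield with at least four elements. The subgroup of $\Phi$ fixing $F$ pointwise fixes a block. So the numerator of $\beta$, in lowest terms, divides $[F:\mathbb F_p]$. Therefore $p=3$, the exponent $f$ is a power of an odd prime $r$, and $\beta=r/m$ for an integer $m$.

Now $nL+1=q-2\equiv1\pmod r$. So $nL+1$ divides $(n+1)(n+2)(n+3)$, with quotient $2mL/r$. Lemma 3 gives $L\le3f$. Hence $3^f-3=nL\le3f(3f-2)$, which forces $q=27$ and $k\in\{5,6,7\}$. But then $b=17550/\binom k4$ is not an odd integer, a contradiction.

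## 4. Almost simple groups other than those on the projective line

**Alternating groups.** These are transitive on $k$-sets, so the design would be trivial.

**Small cases.** Lemma 2(d) and $k<\sqrt v+3$ exclude the following actions.

| $S$ | $v$ | $\ell$ |
|---|---|---|
| $A_7$ | 15 | 13 |
| $M_{22}$ | 22 | 19 |
| $\mathrm{PSL}(2,8)$, $\mathrm{PSU}(3,3)$ | 28 | 13 |
| $HS$ | 176 | 173 |
| $Co_3$ | 276 | 137 |
| $\mathrm{Sp}(6,2)$ | 28; 36 | 13; 17 |
| $\mathrm{Sp}(8,2)$ | 120; 136 | 59; 67 |
| $\mathrm{Sp}(10,2)$ | 496; 528 | 29; 263 |
| $\mathrm{PSU}(3,8)$ | 513 | 73 |
| $\mathrm{PSU}(3,11)$ | 1332 | 443 |

For $M_{23}$ and $M_{24}$, Lemma 1 leaves only $S(4,5,23)$ and $S(5,6,24)$. The pointwise stabiliser of $t$ points would then fix another point. However, its remaining orbits have lengths 3 and 16.

**$\mathrm{PSL}(m,q)$ with $m\ge3$.** Let $U$ be a line if $q\ge4$, and a plane if $q\le3$. It has at least five points, and it is a proper subspace since $v\ge15$. Choose $B$ through $t$ points of $U$.

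Given a point $x\notin U$, choose a hyperplane containing $U$ but not $x$. The elations with this axis move $x$ through $q^{m-1}\ge\sqrt v$ points. So $B\subseteq U$ by Lemma 2(b). Then every block lies in a line, or every block lies in a plane. This is impossible, since three non-collinear points, respectively four non-coplanar points, lie in a block.

**$\mathrm{Sp}(2d,2)$ with $d\ge6$.** Identify the points with the zeros of a non-degenerate quadratic form $Q$ on $\mathbb F_2^{2d}$, with polar form $(\ ,\ )$. The group $G$ acts by affine maps, and $G_0=O(Q)$. Choose $B$ through $t$ points of a totally singular 3-space $U$.

For a point $x\notin U$, the set $A=\{a\in U^\perp:(a,x)=1\}$ is an affine subspace of size $2^{2d-4}$. All Fourier coefficients of $(-1)^Q$ have absolute value $2^d$, so $\left|\sum_{a\in A}(-1)^{Q(a)}\right|\le2^d$. Thus $Q(a)=1$ for at least $2^{2d-5}-2^{d-1}>\sqrt v$ elements $a\in A$.

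For each such $a$, the isometry $y\mapsto y+(y,a)a$ fixes $U$ pointwise and sends $x$ to $x+a$. Hence $B\subseteq U$ by Lemma 2(b). For $t=5$ this is impossible, because five affinely independent points lie in a block. For $t=4$, choose the four points to form a 2-space $U_0\subset U$. Since $U_0$ is the intersection of two totally singular 3-spaces, we get $B=U_0$, contrary to $k>4$.

**$\mathrm{PSU}(3,q)$ with $q\ge4$, $q\ne8,11$.** The points are those of the Hermitian unital, whose lines have $q+1$ points. By Lemma 2(c), the number of collinear 4-sets in $B$ is
$$N=\binom k4\frac{(q-1)(q-2)}{(v-2)(v-3)} .$$
Since $N\ge1$, we have $(k-\frac32)^4>(k)_4>24(q+\frac12)^4$. So $k>2(q+1)$ and $k\ge11$. Hence $(k)_4<2(k-3)^4<2(v-2)(v-3)$, and
$$N<(q-1)(q-2)/12. \tag{1}$$
In particular $q\ge7$, and so $c:=(q+1)/\gcd(3,q+1)\ge6$.

Choose $B$ through $t$ points of a line $U$. The homologies in $S$ with axis $U$ form a group of order $c$, which fixes $B$. Its orbits off $U$ are collinear sets of size $c$. As $|B\setminus U|>q+1$,
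$$N\ge\frac{q+1}{c}\binom c4\ge\frac{(q+1)(c-1)}2\ge\frac{(q+1)(q-2)}6,$$
contrary to (1).

**Suzuki and Ree groups.** Here $G=S\rtimes\Phi$, where the field automorphisms in $\Phi$ have at least five common fixed points. So $\Phi$ fixes a block, and we may assume $G=S$.

An involution $g$ fixes a point and moves exactly $\mu=|C_S(g)|$ points. Here $\mu=q^2$ for $\mathrm{Sz}(q)$ and $\mu=q^3-q$ for $\mathrm{Ree}(q)$. We count the blocks fixed by $g$; a similar count is used in [15].

Any two transpositions of $g$, together with a fixed point if $t=5$, lie in a fixed block. A block contains at most $k(k-2)/8$ pairs of transpositions. The number of fixed blocks is $|C_S(g)|\,|g^S\cap H|/|H|\le\mu\rho$, where $\rho<1$ is the proportion of involutions in $H$. Therefore
$$\mu-2\le\rho\,k(k-2). \tag{2}$$

For $\mathrm{Sz}(q)$, (2) gives $k\ge q+1$, while Lemma 1 gives $n\le q-2$. If $t=4$, then $n=q-2$ divides $q^2-2$. If $t=5$, then $n\in\{q-2,q-3\}$ divides $q^2-3$. Both are impossible for $q=8,32,\dots$.

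For $\mathrm{Ree}(q)$, Sylow 2-subgroups have order 8. A finite group in which more than three quarters of the elements satisfy $x^2=1$ is elementary abelian. So $\rho\le7/8$. As $k<q^{3/2}+3$, (2) gives
$$\tfrac87(q^3-q-2)<q^3+4q^{3/2}+3,$$
which is false for $q\ge27$.

## 5. The projective line: counting involutions

From now on $S=\mathrm{PSL}(2,q)$, $\Gamma=\mathrm{PGL}(2,q)$ and $v=q+1$, where $q=p^f\ge16$.

For even $q$, the group $\Gamma=S$ has $q^2-1$ involutions, each with one fixed point. For odd $q$, the group $\Gamma$ has $q(q+1)/2$ involutions with two fixed points and $q(q-1)/2$ with none. The first class lies in $S$ when $q\equiv1\pmod4$, and the second when $q\equiv3\pmod 4$.

Let $\Sigma$ be the number of ways to choose an involution of $S$ and two of its transpositions, both inside $B$. By Lemma 2(c),
$$\Sigma=3\binom k4\quad(q\text{ even}),\qquad 
\Sigma=\frac32\binom k4\frac{q-2-\varepsilon}{q-2}\quad(q\equiv\varepsilon=\pm1 \bmod 4). \tag{3}$$
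In particular, for both $t=4$ and $t=5$,
$$q-2\ \text{ divides }\ 3\binom k4\quad\text{if $q$ is odd.} \tag{4}$$

### 5.1. The case $t=4$

Here $n=k-3$ and $nL=q-2$.

First suppose that $q$ is odd and $n=3$. Then $3L\mid45$ by (4), and Lemma 1 forces $L=5$, so $q=17$. The element $z\mapsto4z$ of $S$ shows that the block through $\{\pm1,\pm4\}$ is $\{0,\infty,\pm1,\pm4\}$. The octahedral subgroup of $\Gamma$ preserving this set has two orbits on its 4-subsets. Since $G\le\Gamma$, it follows that $\Gamma$ has at most two orbits on 4-sets. This is false: there are 15 possible cross-ratios, and each orbit gives at most six.

So $n\ge5$ if $q$ is odd. Let $\iota$ be the number of involutions in $H_0=H\cap S$. Every involution counted by $\Sigma$ lies in $H_0$, so $\iota\ge8\Sigma/(k(k-2))$. By (3), $\iota\ge(k-1)n$ for even $q$, and $\iota\ge(k-1)(n-1/L)/2$ for odd $q$. Thus
$$\iota\ge2(k-1),\qquad\text{and}\quad \iota\ge17\ \text{ if $q$ is odd.} \tag{5}$$

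By Dickson's theorem [10, II.8], one of the following holds.

1. $H_0$ fixes a point. Its translation subgroup has order at most $k$, and all its involutions lie in one coset of that subgroup. So $\iota\le k$.
2. $H_0$ is cyclic or dihedral, with a cyclic $p'$-subgroup of index at most 2. That subgroup has a regular orbit in $B$, so $\iota\le k+1$.
3. $q$ is odd and $H_0\cong A_4$, $S_4$ or $A_5$. Then $\iota\le15$.
4. $H_0$ is $\Gamma$-conjugate to $\mathrm{PSL}(2,q_0)$ or $\mathrm{PGL}(2,q_0)$ for a subfield of order $q_0\ge3$.

The first three cases contradict (5). In the fourth, the orbits outside the invariant subline have length at least $q_0(q_0-1)$. If $B$ contains one of them, then $\iota\le q_0^2\le3k/2$, contrary to (5). Otherwise $B$ is the subline. Then all cross-ratios lie in $\mathbb F_{q_0}$, so $q_0=q$ and $k=v$. This completes the case $t=4$.

### 5.2. The case $t=5$, when an involution of $G\cap\Gamma$ fixes a point

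From now on $t=5$, so $k=n+4$ and $q-2=nL+1$.

In the present case $G$ contains every involution of $\Gamma$ that has a fixed point. Apply Lemma 2(c) to the configurations consisting of such an involution, one of its fixed points and two of its transpositions. The number supported in $B$ is
$$\frac{(k)_5}{8(q-2)}\quad(q\text{ odd}),\qquad\frac{(k)_5}{8(q-3)}\quad(q\text{ even}).$$
All the involutions counted lie in $H$. Let $\iota$ now be the number of involutions in $H\cap\Gamma$ that fix a point of $B$. Each contributes $(k-1)(k-3)/8$ configurations if $k$ is odd, and $(k-2)(k-4)/4$ if $k$ is even.

**$q$ and $k$ odd.** We get $\iota(nL+1)=n(n+2)(n+4)$. So $(n+2)(n+4)/(nL+1)$ is an odd integer. It is less than 3 by Lemma 1, so it equals 1. Then $n=7$ and $L=14$, contrary to $(n+1)\mid L(L-1)$.

**$q$ odd and $k$ even.** We get $2\iota(nL+1)=(n+1)(n+3)(n+4)$. By Lemma 3, either $2\iota=12$ or $n\le10$. The first option gives $12L=n^2+8n+19$, which is impossible for even $n$.

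For $n=2,4,6,8,10$, the odd number $nL+1$ divides $45,35,315,297,1001$ respectively. Since $nL+1\ge(n+1)^2$, we obtain
$$(n,q)\in\{(2,11),(2,17),(2,47),(8,299),(10,1003)\}.$$
The first pair gives Witt parameters. The next two contradict Lemma 2(d), with $\ell=7$ and $\ell=11$. In the last two, $q$ is not a prime power.

**$q$ even.** Here $n\mid q-3$, so $k$ is odd, and we get $\iota L=k(k-2)$. Choose $B$ so that $\infty\in B$ and $H$ contains $z\mapsto z+a$ for some $a\neq0$. Applying Lemma 2(a) to the sets $\{\infty,x,x+a,y,y+a\}$ shows that the translations in $H$ act regularly on $B\setminus\{\infty\}$. So exactly $k-2$ involutions of $H\cap\Gamma$ fix $\infty$.

If $H\cap\Gamma$ moves $\infty$, it is transitive on $B$. Then $\iota=k(k-2)$ and $L=1$, a contradiction. Otherwise $\iota=k-2$ and $L=k$. Then $q=(n+1)(n+3)$, which is not a power of 2 for $n\ge2$.

## 6. The projective line: the remaining case

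It remains to treat $t=5$, $q\equiv3\pmod4$ and $G\cap\Gamma=S$. Then $f$ is odd and $G=S\rtimes\Phi$, with $\Phi$ a group of field automorphisms. Put
$$H_0=H\cap S,\qquad s=|H_0|,\qquad\omega=|G:SH|.$$
If a subfield $F$ has at least four elements, its pointwise stabiliser in $\Phi$ fixes a block. So $\omega$ divides $[F:\mathbb F_p]$. Therefore
$$\omega=1,\quad\text{or}\quad p=3,\ \omega\text{ is prime, and $f$ is a power of }\omega. \tag{6}$$

Put $\theta=2s/\omega$. The equation $b=\omega|S|/s$ becomes
$$\theta(q-2)(q-3)=(k)_5,\quad\text{that is,}\quad \theta L(nL+1)=(n+1)(n+2)(n+3)(n+4). \tag{7}$$
By (4), $M:=\theta L=(k)_4/(nL+1)$ is an integer divisible by 8. Reducing modulo $n$, we can write
$$M=24+jn\qquad(j\in\mathbb Z).$$
Expanding $M(nL+1)=(k)_4$ now gives
$$LM=n^3+10n^2+35n+50-j. \tag{8}$$
Reducing (8) modulo $n$ gives
$$n\mid24L+j-50. \tag{9}$$
Lemma 1 gives $M<35n^2$, so $j<35n$. Since $M^2=\theta LM$, equation (8) also gives
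$$j+24/n>\sqrt{\theta(n+10)}. \tag{10}$$

**Lemma 4.** *One of the following holds.*

(I) *Some $\kappa\in\{k,k-1,k-2\}$ divides both $s$ and one of $q-1$, $q$, $q+1$.*

(II) *$s\mid24$. Moreover, if $p\ne3$, then $q\equiv11\pmod{12}$ and $s\mid k$.*

*Proof.* Let $R\le S$ be a Sylow $p$-subgroup, or a dihedral subgroup of order $q\pm1$. Involutions in $S$ fix no point, so $R$ has a regular orbit $\Omega$ that omits at most two points.

Suppose that $H_0$ contains a normal subgroup $K$ of $R$ with $|K|\ge5$. For $x,y\in B\cap\Omega$, the element of $R$ taking $x$ to $y$ takes $x^K$ to $y^K$. So it lies in $H_0$, by Lemma 2(a). Thus $|R\cap H_0|=|B\cap\Omega|$, and (I) holds. The same argument applies if $|K|=3$ and $K$ fixes two points of $B$: adjoin these two points to both orbits.

Assume (I) fails. Every $p'$-element of $S$ lies in the cyclic subgroup of index 2 of some dihedral $R$. So the $p'$-elements of $H_0$ have order at most 4, and its Sylow $p$-subgroups have order at most 3. The Sylow 2-subgroups of $S$ are dihedral, and its Sylow 3-subgroups are cyclic if $p\ne3$. Hence $s\mid24$.

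If $q\equiv1\pmod3$, take an element of order 3 in $S$. Choosing $B$ through its two fixed points and one of its 3-cycles gives (I). So for $p\ne3$ we have $q\equiv11\pmod{12}$. Point stabilisers in $S$ then have order prime to 6. Thus $H_0$ is semiregular, and $s\mid k$. ∎

### 6.1. Characteristic $p\ge7$

Here $\omega=1$, $\theta=2s$ and $4\mid nL$.

In case (I) we have $s\ge n+2$. Then (7) and Lemma 1 give $2(n+1)(n+2)\le(n+3)(n+4)$, so $n\le3$. If $n=2$ then $L\ge6$, and if $n=3$ then $L\ge8$. In both cases the left side of (7) exceeds the right side.

So (II) holds, and $nL\equiv8\pmod{12}$.

**Suppose $n\le9$.** Then $n=2,4,5,7$ or $8$, and $nL+1$ divides $45,105,189,495$ or $1485$ respectively. With $L\ge n+2$, $4\mid nL$ and $q\ge16$, the only possibilities are
$$(n,L,M)=(2,22,8),\ (4,26,16),\ (8,37,40).$$
Each contradicts $M=2sL$.

**Suppose $n\ge10$.** Since $M$ is even, (8) shows that $j$ is even. Modulo 3 we have $j\equiv jn^2\equiv2snL\equiv s$. So $j\equiv4s\pmod6$.

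Also $24L=288/s+(12j/s)n$, and $12j/s$ is an integer. So (9) becomes
$$n\mid j+c_s,\qquad\text{where } c_s=288/s-50. \tag{11}$$

For $s=12$ or $24$, the condition $s\mid k$ gives $n\ge20$. Inequality (10) and the congruence for $j$ now give the following bounds.

| $s$ | 1 | 2 | 3 | 4 | 6 | 8 | 12 | 24 |
|---|---|---|---|---|---|---|---|---|
| $c_s$ | 238 | 94 | 46 | 22 | −2 | −14 | −26 | −38 |
| $j\ge$ | 4 | 8 | 12 | 16 | 18 | 20 | 30 | 42 |

In every case $j+c_s>0$ and $48j>70s$. Multiplying (8) by $2s/n^2$ gives
$$2s(n+10)-j^2=\frac{48j-70s}{n}+\frac{2s(j+c_s)}{n^2}>0. \tag{12}$$
By (11), $n\le j+c_s$. Hence $j^2<2s(j+c_s+10)$, which is equivalent to
$$(j-s)^2<(8-s)(72-s).$$

Only the ten pairs $(s,j)$ below remain. For each, $n_0$ denotes the least divisor of $j+c_s$ with $n_0\ge10$ and $2s(n_0+10)>j^2$. By (11) and (12), $n\ge n_0$.

| $(s,j)$ | $j+c_s$ | $n_0$ | $2s(n_0+10)$ | $\lceil(j+24/n_0)^2\rceil$ |
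|---|---|---|---|---|
| (1,4) | 242 | 11 | 42 | 39 |
| (1,10) | 248 | 62 | 144 | 108 |
| (1,16) | 254 | 127 | 274 | 263 |
| (1,22) | 260 | 260 | 540 | 489 |
| (2,8) | 102 | 17 | 108 | 89 |
| (2,14) | 108 | 54 | 256 | 209 |
| (2,20) | 114 | 114 | 496 | 409 |
| (3,12) | 58 | 29 | 234 | 165 |
| (3,18) | 64 | 64 | 444 | 338 |
| (4,16) | 38 | 38 | 384 | 277 |

In each row (10) fails for $n_0$, and hence for every $n\ge n_0$. This is a contradiction.

### 6.2. Characteristic 3

By (4), $q-2$ divides $\binom k4$. Since $k<\sqrt{q+1}+3$, this excludes $f\le13$, as follows.

- For $f=3$ we have $k\le8$, and $25\nmid\binom k4$.
- For $f=7$ we have $q-2=5\cdot19\cdot23$ and $k\le49$. No four consecutive integers in this range include multiples of both 19 and 23.
- For $f=5,9,11,13$, the number $q-2$ has the prime divisor $241$, $19681$, $499$, $8093$ respectively. Each exceeds $k$.

Thus $f\ge15$, and $\binom k4\ge q-2$ gives $n>100$.

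In case (I), $\kappa$ is prime to $q-2$. So $nL+1$ divides $(k)_4/\kappa$, with quotient $2sL/(\omega\kappa)\ge2L/f$. Lemma 3 bounds this quotient by 12. Hence $3^f-3=nL<L^2\le36f^2$, which is false.

So (II) holds. Since $q\equiv3\pmod8$, the Sylow 2-subgroups of $S$ have order 4, and $s\mid12$. Put $a=24/\theta=12\omega/s$, which is an integer. Then $24L=aM$, so (9) gives
$$n\mid j+24a-50.$$

We have $j\ge0$, because $M>0$ and $n>24$. If $a\le2$, then (10) gives $j>35$. So $j+24a-50$ is always positive, and $n\le j+24a-50$. By (8) and $n>100$,
$$j^2<\theta(n+11)\le\theta(j+24a-39)=576+\theta(j-39).$$
As $\theta\le24$, this forces $j<39$. Hence $k=n+4<24a$. Now (7) gives $(q-3)^2<24^4a^6$, so
$$3^f-3<576a^3<10^6(\omega/s)^3.$$
Together with (6) and $f\ge15$, this leaves only $\omega=f$ and
$$(f,s)\in\{(17,1),(17,2),(17,3),(19,1)\}.$$

By (7), the geometric mean of $k,k-1,\dots,k-4$ equals $\big(2s(q-2)(q-3)/f\big)^{1/5}$. In the four cases it lies in the intervals
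$$(1140,1150),\quad(1310,1320),\quad(1420,1430),\quad(2690,2700).$$
Each of the five factors is within 4 of this mean. For $f=17$, no factor is therefore a multiple of 193; the nearby multiples are $965,1158,1351,1544$. For $f=19$, no factor is a multiple of 757; the nearby multiples are $2271,3028$.

But the prime 193 divides $3^8+1$ and hence $3^{17}-3$. Likewise the prime 757 divides $3^9-1$ and hence $3^{19}-3$. This contradicts (7), and Theorem A is proved. ∎

## 7. Proof of Theorem B

Let $G$ be block-transitive on a non-trivial $6$-$(v,k,\lambda)$ design with $b$ blocks. Non-triviality implies $6<k<v-6$. We may assume $v\ge256$.

The group $G$ is 3-homogeneous [2] and does not contain $A_v$. By the classification of 3-homogeneous groups (listed in [9]), either $G=\mathrm{AGL}(d,2)$ with $v=2^d$, or $\mathrm{PSL}(2,q)\le G\le\mathrm{P\Gamma L}(2,q)$ with $v=q+1$.

**The affine case.** Let $E$ be a 3-dimensional subspace, and let $K$ be its pointwise stabiliser in $\mathrm{GL}(d,2)$. The group $K$ is transitive on the points outside $E$. It is generated by copies of $\mathrm{SL}(d-3,2)$, one for each complement of $E$. Since $d\ge8$, these copies have no proper subgroup of index less than $2^{d-3}-1$ [13, Theorem 5.2.2].

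Suppose $\lambda<2^{d-3}-1$. Then $K$ fixes each of the $\lambda$ blocks through six given points of $E$. Such a block has fewer than $v-2$ points, so it lies in $E$. But then no block contains five affinely independent points, a contradiction. Hence $v\le8(\lambda+1)$.

**The projective case.** Write $q=p^f$ and $\sigma b=fq(q^2-1)$, where $\sigma$ is a positive integer. The Ray-Chaudhuri–Wilson inequality $b\ge\binom v3$ [14] gives $\sigma\le6f$. Counting blocks gives
$$\sigma\lambda(q-2)(q-3)(q-4)=f\,(k)_6. \tag{13}$$
Put $n=k-5$, and let $L=\lambda(q-4)/n$ be the number of blocks through five points. Then (13) becomes
$$\sigma L(nL+\lambda)(nL+2\lambda)=f\lambda^2(n+1)(n+2)\cdots(n+5). \tag{14}$$

Put $A=2\sigma\lambda^2$. Reducing (14) modulo $n$ gives $AL=120f\lambda^2+jn$ for an integer $j$. Equation (14) also gives $\sigma L^3\le720f\lambda^2n^3$, so $\sigma L/n\le30f\lambda$. Hence $|j|\le120f\lambda^3$.

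Let $h(x)=jx+120f\lambda^2$. By (14), $n$ is a root of the integer polynomial
$$\Psi(x)=\sigma h(x)\big(xh(x)+A\lambda\big)\big(xh(x)+2A\lambda\big)-A^3f\lambda^2(x+1)\cdots(x+5).$$
Its coefficients are $O(f^4\lambda^9)$, with an absolute implied constant.

We claim that $\Psi$ is not the zero polynomial. Otherwise $j\ne0$, and
$$(x+i)(x^2+ix+c)(x^2+ix+2c)=(x+1)\cdots(x+5)$$
for some rational numbers $i,c$. Comparing the sums of the roots gives $i=5$. The quadratic factors must then be $(x+1)(x+4)$ and $(x+2)(x+3)$. Their constant terms 4 and 6 are not in the ratio $1:2$. This proves the claim.

The positive integer $n$ divides the lowest non-zero coefficient of $\Psi$, so $k=O(f^4\lambda^9)$. By (13), $q=O(f^9\lambda^{18})$. Finally, $f\le\log_2q$ gives $f^9=O(q^{1/19})$, and hence $q=O(\lambda^{19})$. ∎
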